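\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\mH}{\mathcal H}
\newcommand{\mK}{\mathcal K}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mX}{\mathcal X}
\newcommand{\mC}{\mathcal C}
\newcommand{\mG}{\mathcal G}
\newcommand{\mN}{\mathcal N}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sj}{\mathsf j}
\newcommand{\sI}{\mathsf I}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\aver}[1]{\langle #1\rangle}
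\newcommand{\ac}{{\rm ac}}
\newcommand{\inc}{{\rm in}}
\newcommand{\out}{{\rm out}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Scattering theory of edge transport under optimal decay conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much decay a perturbation of a two-dimensional interface Hamiltonian needs for the scattering theory of edge transport to hold. Chen and Bal expressed the quantized edge current as a difference of transmission coefficients for perturbations that decay like $|x|^{-h}$, $h>1$, along the interface. We show that this identity holds at almost every energy for all bounded perturbations. If the perturbation is square integrable along the interface, then all propagating modes survive. The generalized eigenfunctions are then complete in the absolutely continuous subspace and have plane wave asymptotics, in measure with respect to the energy. With an additional logarithmic weight, the asymptotics hold at almost every energy. Both decay conditions are optimal for Dirac operators with a domain wall. In particular, the critical exponent is $h=\frac12$.
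\end{abstract}

\noindent{\bf AMS:} 35P25, 81U20, 81Q10, 34L25.

\section{Introduction}

An interface between two insulators in different topological phases carries more waves in one direction than in the other. For a Hamiltonian $H$ on the plane with an interface along the $x$-axis, the imbalance is measured by
\begin{equation}\label{eq:sigma}
 \sigma_I=\Tr\, i[H,P]\varphi'(H).
\end{equation}
Here $P(x)$ and $\varphi(E)$ are switch functions, that is, smooth real functions equal to $0$ near $-\infty$ and to $1$ near $+\infty$. The number $2\pi\sigma_I$ is an integer, and it is stable under wide classes of perturbations \cite{SB,Bal,QB}.

Chen and Bal \cite{CB} gave this integer a scattering interpretation. Let $H=H_0+Q$, where $H_0$ is invariant under translations in $x$ and has $n_+(E)$ right-moving and $n_-(E)$ left-moving modes at energy $E$. They assume that $|Q(x,y)|\le C\aver x^{-h}$ with $h>1$. Under further hypotheses, which they verify for Dirac operators, they construct generalized eigenfunctions of $H$ and a unitary scattering matrix whose transmission blocks $T_\pm$ satisfy
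\begin{equation}\label{eq:main}
 2\pi\sigma_I=\tr T_+^*T_+-\tr T_-^*T_-=n_+-n_-.
\end{equation}

The purpose of this paper is to find the decay that each part of this theory requires. Set $q(x)=\operatorname{ess\,sup}_y|Q(x,y)|$. Assuming only that $H_0$ is elliptic and that $q$ is bounded, we prove the following.
\begin{enumerate}
\item Without any decay, there is a scattering matrix at almost every energy, and \eqref{eq:main} holds.
\item If $\int q^2dx<\infty$, this matrix has full size $n_++n_-$. It is read off from the asymptotics of generalized eigenfunctions, which hold in measure with respect to $E$.
\item If $\int q^2\log(2+|x|)\,dx<\infty$, the asymptotics hold for almost every $E$.
\end{enumerate}
For the Dirac operator of \cite{CB}, neither condition can be weakened. Under any decreasing envelope that is not square integrable, there is a perturbation that destroys every channel except the protected one. The logarithm in the third statement cannot be replaced by a weight of smaller order. In the scale of powers, the full set of channels is thus guaranteed exactly when $h>\frac12$.

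\medskip

We are not aware of earlier results that relax the short-range condition of \cite{CB}. Drouot \cite{Dr} recently constructed distorted plane waves for bent interfaces that are straight outside a ball, in the energy window with a single mode. In other settings and without decay, the topological index is known to bound the absolutely continuous multiplicity from below \cite{ABJ,BW,DSZ,BY}. These works do not determine the multiplicity. Our first statement is the softest of the three. It combines the asymptotic projections of Davies and Simon \cite{DS} with a trace computation of Landauer--B\"uttiker type; see \cite{AJPP}.

The role of $L^2$ is well known for ordinary differential operators. Deift and Killip \cite{DK} proved that square integrable potentials preserve the absolutely continuous spectrum; see \cite{MV} for matrix potentials and \cite{De04} for wave operators of Dirac systems. Christ and Kiselev \cite{CK} obtained asymptotics at almost every energy for potentials in $L^p$ with $p<2$. Denisov \cite{De26} recently showed that such asymptotics can fail in $L^2$, because the phase of the transmission coefficient is not controlled; see also \cite{De26b}. Our second counterexample is a quantitative form of his phenomenon for the present model. The first one follows the method of \cite{KLS,LS}.

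In our setting, $Q$ couples several propagating modes of different velocities to each other and to infinitely many evanescent modes. We eliminate the evanescent modes by an exact reduction that preserves both the current and the analyticity in $E$. We then estimate principal minors of the reduced transfer matrix in a triangle of complex energies. The use of harmonic measure in such a region goes back to Killip \cite{Ki}, and minors were used by Denisov \cite{De11} for unitary evolution equations. For the third statement, we follow Lyons and Yang \cite{LY} in viewing partial Fourier integrals as a rough path, and we extend their logarithmic bound to integrals with WKB phases.

\medskip

Section \ref{sec:main} states the assumptions and the results. Section \ref{sec:current} treats arbitrary bounded perturbations. The reduction to the propagating modes is carried out in section \ref{sec:red}, and the reduced system is analyzed in section \ref{sec:ode}. Section \ref{sec:eig} derives the eigenfunction expansion. Section \ref{sec:Dirac} contains the counterexamples for Dirac operators.

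\section{Assumptions and main results}\label{sec:main}

Let $\mK=L^2(\Rm_y)\otimes\Cm^d$ and $\mH=L^2(\Rm_x;\mK)$. Inner products are linear in the first argument. We set $D_x=-i\partial_x$ and $\Lambda=(D_y^2+y^2)^{1/2}$, and we denote by $H^s$ the Sobolev scale of $\Lambda+|D_x|$. The words \emph{local} and \emph{compactly supported} refer to the variable $x$ only. The following hypothesis is assumed throughout.

\begin{hypothesis}\label{hyp}
For some $p\ge1$, we have $H_0=\sum_{j=0}^p\Gamma_jD_x^j$, where the $\Gamma_j$ are symmetric operators in $\mK$ with $\Gamma_j\Lambda^{j-p}$ bounded. For $\xi\in\Rm$, the operator $\hat H_0(\xi)=\sum_j\Gamma_j\xi^j$ is self-adjoint on the domain of $\Lambda^p$, and
\[
 \sup_{\xi\in\Rm}\big\|(\Lambda+|\xi|)^p(\hat H_0(\xi)-i)^{-1}\big\|<\infty .
\]
The perturbation $Q(x,y)$ is a bounded measurable function with values in Hermitian matrices.
\end{hypothesis}

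This is the ellipticity condition [H1](o) of \cite{CB}. None of the other hypotheses of that paper is assumed. We write $H=H_0+Q$ and $R(z)=(H-z)^{-1}$.

By \cite[Theorem VII.3.9]{Ka}, $\hat H_0(\xi)$ has an orthonormal basis of eigenvectors that are real-analytic in $\xi$, as are the eigenvalues $E_j(\xi)$. Ellipticity gives $1+|E_j(\xi)|\ge c|\xi|^p$. Hence only finitely many branches meet a bounded interval, and their critical values form a discrete set $Z$.

For $E\notin Z$, we label the solutions $(j,\xi)$ of $E_j(\xi)=E$ by $1\le m\le M=M(E)$. Each has a wavenumber $\xi_m(E)$, a velocity $J_m=1/\xi_m'(E)$ with sign $\sj_m$, and an eigenvector $\phi_m(E)$, which we normalize by $\|\phi_m\|^2=1/|J_m|$. We list the $n_+$ modes with $J_m>0$ before the $n_-$ modes with $J_m<0$, and we split vectors of $\Cm^M$ accordingly as $v=(v_+,v_-)$. The signed number of crossings $n_+-n_-$ does not depend on $E$. We set
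\[
 \Xi=\diag(\xi_m),\qquad \sJ=\diag(\sj_m),\qquad \Phi v=\sum_m v_m\phi_m .
\]
An energy $E_0\notin Z$ is \emph{regular} if any two velocities that are equal at $E_0$ are equal near $E_0$. By analyticity, all but countably many energies are regular. We say that $H_0$ is \emph{non-degenerate} if the velocities are pairwise distinct at regular energies.

\paragraph{Scattering matrix for bounded perturbations.}
Write the absolutely continuous subspace of $H$ as $\mH_\ac=\int^\oplus\fh(E)\,dE$, with $H$ acting as multiplication by $E$. For $g\in\mH$, let $g(E)\in\fh(E)$ be the fiber of its absolutely continuous component $g_\ac$. Consider on $\mH_\ac$ the strong limits
\begin{equation}\label{eq:Ppm}
 P^\pm=\lim_{t\to\pm\infty}e^{itH}Pe^{-itH}.
\end{equation}
We will see that they are orthogonal projections with fibers $P^\pm(E)$. They give two decompositions of $\fh(E)$. The first, $\Ker P^-(E)\oplus\Ran P^-(E)$, separates the waves that come from the left from those that come from the right. The second, $\Ran P^+(E)\oplus\Ker P^+(E)$, separates the waves that leave to the right from those that leave to the left. The \emph{scattering matrix}
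\begin{equation}\label{eq:S}
 S(E)=\begin{pmatrix}T_+&R_-\\R_+&T_-\end{pmatrix}
\end{equation}
is the identity of $\fh(E)$, written from the first decomposition to the second. It is unitary by construction.

\begin{theorem}\label{thm:A}
The limits \eqref{eq:Ppm} exist, do not depend on $P$, and are orthogonal projections that commute with $H$. For almost every $E\in\Rm$, the space $\fh(E)$ has finite dimension, and for every switch function $\varphi$,
\[
 2\pi\sigma_I=\tr T_+^*T_+-\tr T_-^*T_-=n_+-n_-.
\]
One of the two blocks $T_\pm$ has at least $|n_+-n_-|$ singular values equal to $1$.
\end{theorem}

\paragraph{Eigenfunction expansion.}
Given amplitudes $\alpha^\pm\in\Cm^M$ at $x=\pm\infty$, we define their incoming and outgoing parts by
\[
 \alpha^\inc=(\alpha^-_+,\alpha^+_-),\qquad \alpha^\out=(\alpha^+_+,\alpha^-_-).
\]
Let $(e_m)$ be the standard basis of $\Cm^M$. Our main result is the following.

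\begin{theorem}\label{thm:B}
Assume that $q\in L^2(\Rm)$. For almost every $E$, the solutions of $H\psi=E\psi$ that satisfy $\|\psi(x)\|_\mK=O(e^{C\sqrt{|x|}})$ for some $C$ form a space of dimension $M(E)$. There are a basis $(\psi_m^Q)$ of this space, amplitudes $\alpha_m^\pm$ with $\alpha_m^\inc=e_m$, and unitary matrices $K(x,E)$ commuting with $\sJ$, all measurable in $E$, with the following properties.

\noindent(i) In measure on bounded sets of energies,
\begin{equation}\label{eq:asym}
 \big\|\psi_m^Q(x;E)-\Phi(E)K(x,E)\alpha_m^\pm(E)\big\|_\mK\to0\qquad\text{as }x\to\pm\infty .
\end{equation}
If $H_0$ is non-degenerate, then $K=\diag(e^{i\theta_m})$ with
\begin{equation}\label{eq:theta}
 \theta_m(x,E)=\xi_m x-\sj_m\int_0^x\big(Q(x',\cdot)\phi_m,\phi_m\big)_\mK\,dx'.
\end{equation}
(ii) The matrix with columns $\alpha_m^\out$ is unitary. It represents $S(E)$ in orthonormal bases adapted to the two decompositions. In particular, $T_\pm$ has size $n_\pm\times n_\pm$.

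\noindent(iii) For every compactly supported $g\in\mH$,
\[
 \|g_\ac\|^2=\frac1{2\pi}\int_\Rm\sum_{m=1}^{M(E)}|(g,\psi_m^Q(E))|^2\,dE .
\]
The corresponding transform extends to a unitary map from $\mH_\ac$ onto $\int^\oplus\Cm^{M(E)}dE$ that diagonalizes $H$. Thus the absolutely continuous part of $H$ is unitarily equivalent to $H_0$.

\noindent(iv) If $\int q^2\log(2+|x|)\,dx<\infty$, these objects can be chosen so that \eqref{eq:asym} also holds for almost every $E$.
\end{theorem}

All four statements apply when $|Q|\le C\aver x^{-h}$ with $h>\frac12$. They replace hypotheses [H2] and [H3] of \cite{CB}. When $q$ is integrable, one may take $K=e^{i\Xi x}$, which gives the plane wave asymptotics of that paper; see Remark \ref{rem:L1}.

Unlike the short-range theory, these statements hold only for almost every energy, and they do not exclude singular spectrum. The proof of Theorem \ref{thm:A} shows that singular spectrum contributes nothing to $\sigma_I$. For degenerate $H_0$, the matrix $K$ in (i) is not explicit.

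\paragraph{Optimality for the Dirac operator.}
The model of \cite{CB} is, after a constant change of basis,
\begin{equation}\label{eq:Dirac}
 H_0=\begin{pmatrix}D_x&\fa\\ \fa^*&-D_x\end{pmatrix},\qquad \fa=\partial_y+\mathfrak m(y),
\end{equation}
where $\mathfrak m$ is real and $\mathfrak m(y)-y$ is bounded. Let $0<\mu_1^2<\mu_2^2<\cdots$ be the nonzero eigenvalues of $\fa^*\fa$. Then $n_+-n_-=-1$ and $M(E)=1+2\,\#\{n:\mu_n<|E|\}$.

\begin{theorem}\label{thm:C}
The operator \eqref{eq:Dirac} satisfies Hypothesis \ref{hyp} and is non-degenerate. Consider scalar perturbations $Q=V(x)$.

\noindent(i) Let $w>0$ be nonincreasing on $[0,\infty)$, with $w\to0$ at infinity and $\int_0^\infty w^2=\infty$. There is a real $V$ with $|V(x)|\le w(|x|)$ such that $\dim\fh(E)=1$ for almost every $E\in\Rm$.

\noindent(ii) Let $\lambda\ge1$ be nondecreasing on $[0,\infty)$, with $\lambda(x)=o(\log x)$ at infinity. There is a bounded real $V$ with $\int V^2\lambda(|x|)\,dx<\infty$ such that, for almost every $E>\mu_1$, the limit \eqref{eq:asym} with the phases \eqref{eq:theta} fails for some $m$.
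\end{theorem}

Part (i) applies to $w(x)=c\aver x^{-1/2}$ for any $c>0$. Part (ii) with $\lambda=1$ shows that convergence in measure in Theorem \ref{thm:B}(i) cannot be improved to convergence almost everywhere.

\section{Currents and the interface observable}\label{sec:current}

This section proves Theorem \ref{thm:A}. We write $P_a=P(\cdot-a)$. The letters $\chi,\tilde\chi$ denote functions in $C_c^\infty(\Rm_x)$, with $\tilde\chi=1$ near the support of $\chi$.

The operator $[H,\chi]=[H_0,\chi]$ is bounded from $H^{p-1}$ to $\mH$. By duality and interpolation, $(H_0-i)^{-1}[H_0,\chi]$ maps $H^s$ to $H^{s+1}$ for $0\le s\le p-1$. Iterating with nested cutoffs gives the interior estimate
\begin{equation}\label{eq:interior}
 \|\chi\psi\|_{H^p}\le C\big(\|\tilde\chi(H-z)\psi\|+\|\tilde\chi\psi\|\big)
\end{equation}
for locally square integrable $\psi$, uniformly under translations and for bounded $z$. In particular, solutions are continuous in $x$ with values in $\mK$.

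\begin{lemma}\label{lem:trace}
Let $B$ be one of $\chi$, $[H,\chi]$, $[H,P]$, and let $f$ be bounded with compact support. Then $Bf(H)$ is trace class, with a bound that is uniform under translations of $B$. If $Q_n\to Q$ boundedly and almost everywhere and $f$ is continuous, then $Bf(H_0+Q_n)\to Bf(H)$ in trace norm.
\end{lemma}
\begin{proof}
The operator $B$ is a finite sum of terms $\chi(x)b(D_x)$ with $b(\xi)(\Lambda+|\xi|)^{1-p}$ uniformly bounded. Interpolation between the Hilbert--Schmidt and operator norms gives the Schatten bound
\[
 \|\chi(x)F(D_x)\|_4^4\le\|\chi\|_{L^4}^4\int\|F(\xi)\|_4^4\,d\xi .
\]
Since $\int\tr(\Lambda+|\xi|)^{-4}d\xi<\infty$, the operator $B(H_0-i)^{-1}$ is in the Schatten class $\mathfrak S_4$. With $R=R(i)$, so is $BR=B(H_0-i)^{-1}(1-QR)$. If $B=B\tilde\chi$, then
\[
 BR^k=BR\,\big(\tilde\chi+[H,\tilde\chi]R\big)R^{k-1}.
\]
By induction, $BR^4$ is a finite sum of products of four such operators in $\mathfrak S_4$ and of powers of $R$. It is therefore trace class, and so is $Bf(H)$. When $Q_n\to Q$, the resolvents and their adjoints converge strongly. Each factor in $\mathfrak S_4$ then converges in that norm, and the last claim follows.
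\end{proof}

\begin{lemma}\label{lem:index}
For $f\in C_c^\infty(\Rm)$, we have $2\pi\Tr\, i[H,P]f(H)=(n_+-n_-)\int f\,dE$.
\end{lemma}
\begin{proof}
The operator $i[H_0,P]$ equals $P'(x)\,\partial_\xi\hat H_0(D_x)$ plus terms whose coefficients are higher derivatives of $P$, which have integral zero. Hence
\[
 2\pi\Tr\, i[H_0,P]f(H_0)=\sum_j\int E_j'(\xi)f(E_j(\xi))\,d\xi=(n_+-n_-)\int f\,dE .
\]
For any $Q$, cyclicity of the trace gives $\Tr[H,\chi]f(H)=0$, so the trace in the statement does not depend on $P$. For the perturbation $Q1_{x<L}$, it is therefore unchanged by translations of the perturbation. The translates to the left tend to $0$ pointwise, so by Lemma \ref{lem:trace} the trace has the same value as for $H_0$. Now let $L\to\infty$ and use Lemma \ref{lem:trace} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $I$ be a bounded interval. Pearson's theorem \cite[Theorem XI.7]{RS} states that $e^{itH}Be^{-itH}$ converges strongly on $\mH_\ac$ if $B$ is bounded and $[H,B]$ is trace class. With $B=P1_I(H)$, it gives the limits \eqref{eq:Ppm}. They commute with $H$. Since $\chi1_I(H)$ is compact, $\chi e^{-itH}\to0$ strongly on $\mH_\ac$. Thus the limits do not depend on $P$, and they are projections because $P-P^2$ has compact support.

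For a self-adjoint trace class operator $B=\sum_lb_l(\cdot,u_l)u_l$ with orthonormal $u_l$, define $B(E)=\sum_lb_l(\cdot,u_l(E))u_l(E)$. If $g\in\mH_\ac$ has bounded fibers, Plancherel's theorem gives
\begin{equation}\label{eq:fiber}
 \int_\Rm(Be^{-itH}g,e^{-itH}g)\,dt=2\pi\int(B(E)g(E),g(E))\,dE .
\end{equation}
Let $C_a=1_I(H)\,i[H,P_a]\,1_I(H)$. Let $g_k(E)$ be measurable fields, supported in $I$, whose nonzero values form an orthonormal basis of $\fh(E)$ for $E\in I$. Integrating in time and applying \eqref{eq:fiber} to $|C_a|$, we find
\[
 \sum_{k\le N}\big((P^+-P_a)g_k,g_k\big)=\sum_{k\le N}\int_0^\infty(C_ae^{-itH}g_k,e^{-itH}g_k)\,dt\le2\pi\|C_a\|_1\le C .
\]
Letting $a\to+\infty$ and then $N\to\infty$ gives $\int_I\tr P^+(E)\,dE\le C$. The same argument for $1-P_a$, with $a\to-\infty$, bounds $\int_I\tr(1-P^+(E))\,dE$. Hence $\dim\fh(E)<\infty$ almost everywhere.

Next, \eqref{eq:fiber} gives $P^+(E)-P^-(E)=2\pi C_0(E)$ for almost every $E\in I$. The measure $\Omega\mapsto\Tr C_01_\Omega(H)$ has absolutely continuous density $\tr C_0(E)$. By Lemma \ref{lem:index}, this measure equals $(n_+-n_-)\,dE/2\pi$ inside $I$. Therefore
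\begin{equation}\label{eq:rank}
 \tr P^+(E)-\tr P^-(E)=n_+-n_-\qquad\text{for almost every }E.
\end{equation}
Finally, $\tr T_+^*T_+=\tr P^+(1-P^-)$ and $\tr T_-^*T_-=\tr(1-P^+)P^-$ in each fiber. The difference is \eqref{eq:rank}, which equals $2\pi\sigma_I$ by Lemma \ref{lem:index}. If $n_+\ge n_-$, then $\Ran P^+(E)\cap\Ker P^-(E)$ has dimension at least $n_+-n_-$ by \eqref{eq:rank}, and $T_+$ is isometric there. The other case is symmetric.
\end{proof}

We will need a stationary description of $P^\pm$. Define the current
\[
 \mJ_a(\psi,\tilde\psi)=(i[H,P_a]\psi,\tilde\psi).
\]
Suppose that $(H-z)\psi=g$ and $(H-\bar z)\tilde\psi=\tilde g$, with $g$ and $\tilde g$ compactly supported. Then
\[
 (i[H,\chi]\psi,\tilde\psi)=i(\chi\psi,\tilde g)-i(\chi g,\tilde\psi).
\]
Hence $\mJ_a$ is independent of $a$ if $g=\tilde g=0$. In general it takes constant values $\mJ^\pm$ for large $\pm a$, and
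\begin{equation}\label{eq:green}
 \mJ^+(\psi,\tilde\psi)-\mJ^-(\psi,\tilde\psi)=i(g,\tilde\psi)-i(\psi,\tilde g).
\end{equation}

\begin{lemma}\label{lem:stat}
Let $g\in\mH$ have compact support. For almost every $E$, the limits $\psi_\pm=R(E\pm i0)g$ exist in $\aver x\mH$, and
\[
 \pm\mJ^+(\psi_\pm,\psi_\pm)=2\pi\|P^\pm(E)g(E)\|^2,\qquad
 \mp\mJ^-(\psi_\pm,\psi_\pm)=2\pi\|(1-P^\pm(E))g(E)\|^2 .
\]
\end{lemma}
\begin{proof}
If $B$ is Hilbert--Schmidt, then $BR(E\pm i\eta)B^*$ converges in Hilbert--Schmidt norm as $\eta\downarrow0$ for almost every $E$ \cite[\S6.1]{Ya}. By Lemma \ref{lem:trace}, $\aver x^{-1}1_I(H)$ is Hilbert--Schmidt for bounded $I$. Taking $B=\aver x^{-1}1_I(H)\oplus(\cdot,g)$ gives the existence of the limits. By \eqref{eq:interior}, they also hold locally in $H^p$.

Let $\psi_\eta=R(E+i\eta)g$, and fix $a$ so large that $P_ag=0$. Then $\mJ_a(\psi_\eta,\psi_\eta)=2\eta(P_a\psi_\eta,\psi_\eta)$. By Plancherel's theorem,
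\[
 \eta\int\|(P_a-P^+)R(E+i\eta)g_\ac\|^2dE=2\pi\eta\int_0^\infty e^{-2\eta t}\|(P_a-P^+)e^{-itH}g_\ac\|^2dt\to0 .
\]
Along a sequence $\eta\to0$, the quantity $\eta\|(P_a-P^+)R(E+i\eta)g_\ac\|^2$ thus tends to $0$ for almost every $E$. For any $u\in\mH$, Fatou's theorem gives $\eta\|R(E+i\eta)u\|^2\to\pi\|u(E)\|^2$ almost everywhere. Applying this to $u=g-g_\ac$, $u=g_\ac$ and $u=P^+g_\ac$ yields $\mJ^+(\psi_+,\psi_+)=2\pi\|P^+(E)g(E)\|^2$. The other three identities follow by replacing $P_a$ with $1-P_{-a}$, or $\eta$ with $-\eta$.
\end{proof}

\section{Reduction to the propagating modes}\label{sec:red}

Fix a regular energy $E_0$. In this section, $\|q\|_{L^2}$ is assumed small, depending on $H_0$ and $E_0$. We show that the solutions of $H\psi=z\psi$ with moderate growth are described by a system of $M$ ordinary differential equations.

The functions $\Xi$ and $\Phi$ extend holomorphically to a disc $D$ centered at $E_0$. For a holomorphic operator function $F$, we write $F^\#(z)=F(\bar z)^*$. Define
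\[
 G(\xi,z)=(\hat H_0(\xi)-z)^{-1}-\Phi(z)(\xi-\Xi(z))^{-1}\sJ\Phi^\#(z).
\]
The subtracted term is the polar part of the resolvent at the points $\xi=\xi_m(z)$, because the residue of $(E_j(\xi)-z)^{-1}$ there is $1/J_m$. For large $|\xi|$ in a strip around the real axis, ellipticity and a Neumann series bound the resolvent by $C\aver\xi^{-1}$. We may thus choose $\kappa>0$ and then shrink $D$ so that
\[
 G\text{ is holomorphic},\qquad\|G(\xi,z)\|\le C\aver\xi^{-1},\qquad|\Im\xi_m(z)|\le\kappa/2,
\]
for $|\Im\xi|<3\kappa$ and $z\in D$. Write $G=G(D_x,z)$. Split $f$ at the point $x$, shift the Fourier integrals of the two pieces to $\Im\xi=\pm2\kappa$, and use the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:G}
 \|Gf(x)\|_\mK\le C\|e^{-2\kappa|x-\cdot|}f\|_\mH .
\end{equation}

For $a\in[-\infty,\infty]$, define
\[
 L_af(x)=Gf(x)+i\Phi\int_a^xe^{i\Xi(x-x')}\sJ\Phi^\#f(x')\,dx'.
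\]
Let $w_a(x)=e^{\kappa|x-a|}$ for finite $a$, and $w_{\pm\infty}(x)=e^{\mp\kappa x}$. Let $\mX_a$ be the space of continuous $\mK$-valued functions with finite norm $\sup_x\|\psi(x)\|/w_a(x)$. For finite $a$ these spaces coincide as sets, and they contain $\mX_{\pm\infty}$. By \eqref{eq:G} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:La}
 \|L_af\|_{\mX_a}\le C\|f/w_a\|_\mH,\qquad\text{and hence}\qquad\|L_aQ\|_{\mX_a\to\mX_a}\le C\|q\|_{L^2}\le\tfrac12 .
\end{equation}

For compactly supported $f$, the function $L_{\pm\infty}f$ is the inverse Fourier transform of $(\hat H_0(\xi)-z)^{-1}\hat f$ along $\Im\xi=\pm2\kappa$. Any two of the functions $L_af$ differ by a plane wave $\Phi e^{i\Xi x}c$ with $c\in\Cm^M$. Hence each $L_a$ is a right inverse of $H_0-z$. Moreover, plane waves are the only solutions of $(H_0-z)\psi=0$ in $\mX_0$. Indeed, with $f=[H_0,P]\psi$, Fourier transformation along these two lines gives $P\psi=L_{-\infty}f$ and $(1-P)\psi=-L_{+\infty}f$.

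Let $\mC(z)$ be the space of solutions of $H\psi=z\psi$ in $\mX_0$, and set
\[
 \eps(x)=\|e^{-\kappa|x-\cdot|}q\|_{L^2},\qquad \fq=C(q+\eps).
\]
Then $\eps\le\|q\|_{L^2}$, $\eps\to0$ at infinity, and $\|\fq\|_{L^2}\le C\|q\|_{L^2}$. The last bound also holds with the weight $\log(2+|x|)$ on both sides.

\begin{proposition}\label{prop:red}
For $z\in D$, there is a linear bijection $\psi\mapsto v$, holomorphic in $z$, from $\mC(z)$ onto the solutions of a system
\begin{equation}\label{eq:ode}
 v'=i\big(\Xi(z)+A(x,z)\big)v,\qquad v(x)\in\Cm^M,
\end{equation}
with the following properties.

\noindent(a) $A$ is holomorphic in $z$, and $|A(x,z)|\le\fq(x)$.

\noindent(b) For real $z$, the matrix $\sJ A$ is Hermitian and $\mJ_a(\psi,\tilde\psi)=(\sJ v(a),\tilde v(a))$.

\noindent(c) For $|x-a|\le2$, we have $\|\psi(x)-\Phi e^{i\Xi(x-a)}v(a)\|\le C\eps(a)|v(a)|$.

\noindent(d) For real $z$, the integral $\int_0^x\big(A_{mm}+\sj_m(Q\phi_m,\phi_m)_\mK\big)dx'$ converges as $x\to\pm\infty$.
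\end{proposition}
\begin{proof}
For $\psi\in\mC(z)$ and $a\in\Rm$, the function $\psi+L_aQ\psi$ is a plane wave, which we write as
\begin{equation}\label{eq:u}
 \psi+L_aQ\psi=\Phi e^{i\Xi(\cdot-a)}u(a).
\end{equation}
The $M$ plane waves are linearly independent, so this defines $u(a)$. By \eqref{eq:La}, the map $\psi\mapsto u(a)$ is a bijection from $\mC(z)$ onto $\Cm^M$. It is holomorphic in $z$, and $\|\psi\|_{\mX_a}\le C|u(a)|$. With \eqref{eq:G}, this bound gives (c) with $u$ in place of $v$. Differentiating \eqref{eq:u} in $a$ gives $u'=i\Xi u-i\sJ\Phi^\#Q\psi$. Therefore
\begin{equation}\label{eq:ueq}
 u'=i(\Xi+A_0)u,\qquad A_0=A_1+O(q\eps),\qquad A_1=-\sJ\Phi^\#Q\Phi .
\end{equation}

We now normalize the current. For $\psi\in\mC(z)$ and $\tilde\psi\in\mC(\bar z)$, write $\mJ_a(\psi,\tilde\psi)=(\sJ_a(z)u(a),\tilde u(a))$. The matrix $\sJ_a$ is holomorphic in $z$, and $\sJ_a^\#=\sJ_a$.

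If $Q=0$, then $\sJ_a=\sJ$. It suffices to check this for real $z$. The current between two modes is independent of $a$ and proportional to $e^{i(\xi_m-\xi_n)a}$, so it vanishes if $\xi_m\ne\xi_n$. If $\xi_m=\xi_n$, it equals $(\partial_\xi\hat H_0\,\phi_m,\phi_n)=J_m(\phi_m,\phi_n)=\sj_m\delta_{mn}$, as is seen by differentiating the eigenvalue equation.

In general, \eqref{eq:interior} shows that $\psi$ differs from the plane wave in \eqref{eq:u} by $O(\eps(a)|u(a)|)$ in $H^p$ near $a$. Taking $P'$ supported in $[-1,1]$, we obtain $\sJ_a=\sJ+O(\eps(a))$. Since the current is independent of $a$ and $\sJ(\Xi+A_1)=(\Xi+A_1^\#)\sJ$, we also have
\[
 \partial_a\sJ_a=i(\Xi+A_0^\#)\sJ_a-i\sJ_a(\Xi+A_0)=O(\eps+q\eps).
\]
Define $B(a)=(\sJ\sJ_a)^{1/2}$ by the binomial series. Then $B^\#\sJ=\sJ B$, so that $B^\#\sJ B=\sJ_a$. Moreover, $B=1+O(\eps)$ and $B'=O(\eps+q\eps)$. The function $v=Bu$ solves \eqref{eq:ode} with
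\[
 A=A_1+[B,\Xi]-iB'+O(\eps^2+q\eps).
\]
This proves (a), (c) and the formula for the current. Since $(\sJ v,\tilde v)$ is constant for real $z$, the matrix $\sJ A$ is Hermitian. Finally, $[B,\Xi]$ has zero diagonal, $B\to1$ at infinity, and $\eps^2+q\eps$ is integrable. This gives (d).
\end{proof}

For real $z$, the solutions of \eqref{eq:ode} grow at most like $e^{C\sqrt{|x|}}$. For all $z\in D$, (c) and the independence of the plane waves give
\begin{equation}\label{eq:lower}
 |v(a)|\le C\|\psi\|_{L^2((a,a+1);\mK)}.
\end{equation}

\section{Asymptotics of the reduced system}\label{sec:ode}

We study \eqref{eq:ode} as $x\to+\infty$, for $z\in D$ with $\eta=\Im z\ge0$. The limit $x\to-\infty$ and the lower half-plane reduce to this case by reflecting $x$ or $z-E_0$ and changing the sign of $\sJ$. After shrinking $D$, we have $|\partial_z^jA|\le C_j\fq$ and
\begin{equation}\label{eq:gap}
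 \sj_m\Im\xi_m\ge c\eta,\qquad \Im(\xi_n-\xi_m)\ge c\eta\quad\text{whenever }\xi_m'(E_0)<\xi_n'(E_0).
\end{equation}
We take $\|\fq\|_{L^2}$ small once $D$ has been fixed.

\subsection{Convergence in measure}

Let $U=U(b,a;z)$ be the propagator of \eqref{eq:ode} from $a$ to $b>a$, with blocks $U_{\pm\pm}$, and set
\[
 \delta=\int_a^b\fq^2dx,\qquad\vartheta_m=\int_a^b(\xi_m+A_{mm})\,dx .
\]
For real $z$, the phases $\vartheta_m$ are real and $U$ belongs to the group $\mG=U(n_+,n_-)$. We write $\mG_0=U(n_+)\times U(n_-)$.

Since $\sJ A$ is Hermitian on the real axis, $(\sJ v,v)'\le-\eta(c-C\fq)|v|^2$. The function $|v|$ changes by a bounded factor on unit intervals, so $\int_a^b\fq|v|^2\le C\|\fq\|_{L^2}\int_a^b|v|^2$ if $b\ge a+1$. For such $b$, we obtain
\[
 |v_+(b)|^2+|v_-(a)|^2\le|v_+(a)|^2+|v_-(b)|^2 .
\]
Hence $U_{--}$ is invertible, and the map $(v_+(a),v_-(b))\mapsto(v_+(b),v_-(a))$ is a contraction. Its matrix is
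\begin{equation}\label{eq:slab}
 \begin{pmatrix}t_+&Y\\ r&t_-\end{pmatrix}
 =\begin{pmatrix}U_{++}-U_{+-}U_{--}^{-1}U_{-+}&U_{+-}U_{--}^{-1}\\-U_{--}^{-1}U_{-+}&U_{--}^{-1}\end{pmatrix}.
\end{equation}
For $b\le a+1$, the matrix $U$ is close to $e^{i\Xi(b-a)}$, so $U_{--}$ is again invertible and $|Y|\le1$. For real $z$, the matrix \eqref{eq:slab} is unitary.

Call a set of modes $\mN$ \emph{admissible} if $\xi_m'(E_0)<\xi_n'(E_0)$ for all $m\in\mN$ and $n\notin\mN$. The admissible sets are nested. They include the empty set and the set $\mN_-$ of left-moving modes. With $U_\mN$ the principal submatrix indexed by $\mN$, define
\[
 \Delta_\mN=e^{-i\sum_{m\in\mN}\vartheta_m}\det U_\mN,\qquad f_\mN=\Delta_\mN/\Delta_{\mN_-}.
\]
The main estimate is the following.

\begin{proposition}\label{prop:key}
There are an interval $I$ centered at $E_0$ and a constant $C$ such that, for all $a<b$ and all admissible $\mN$,
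\[
 \int_I|f_\mN(E)-1|^2\,dE\le C\delta .
\]
\end{proposition}
\begin{proof}
We first let $\eta>0$ and bound the numerator. Let $y(x)$ be the exterior product of the columns of $U(x,a)$ indexed by $\mN$, multiplied by $\exp(-i\sum_{\mN}\int_a^x(\xi_m+A_{mm}))$. Write $y=(y_0,y_\perp)$, where $y_0$ is the component indexed by $\mN$. Then $y(a)=(1,0)$ and $y_0(b)=\Delta_\mN$. In the linear system solved by $y$, the coefficient of $y_0$ in $y_0'$ vanishes. By \eqref{eq:gap}, the matrix $\Xi$ contributes to the other components a diagonal term with real part at most $-c\eta$. Thus
\[
 |y_0'|\le C\fq|y_\perp|,\qquad(|y_\perp|^2)'\le-2c\eta|y_\perp|^2+C\fq|y||y_\perp| .
\]
Both $(|y|^2)'$ and $(|y_\perp|^2)'$ are therefore at most $-c\eta|y_\perp|^2+C\eta^{-1}\fq^2|y|^2$. The first bound gives $|y|^2\le e^{C\delta/\eta}$, and the second then gives $\int_a^b|y_\perp|^2\le C\delta\eta^{-2}e^{C\delta/\eta}$. Integrating $y_0'$, we conclude that
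\begin{equation}\label{eq:num}
 |\Delta_\mN|\le e^{C\delta/\eta},\qquad|\Delta_\mN-1|\le C\delta\eta^{-1}e^{C\delta/\eta}.
\end{equation}

For the denominator, consider $Y$ in \eqref{eq:slab} as a function of the right endpoint. It vanishes at $a$ and solves
\[
 Y'=i(\Xi_+Y-Y\Xi_-)+i(A_{+-}+A_{++}Y-YA_{--}-YA_{-+}Y).
\]
Since $|Y|\le1$, the last term is $O(\fq)$. By \eqref{eq:gap} and Young's inequality, $\|Y\|_{L^2(a,b)}\le C\delta^{1/2}/\eta$. Liouville's formula gives $\Delta_{\mN_-}=\exp(i\int_a^b\tr A_{-+}Y\,dx)$, and the exponent is $O(\delta/\eta)$. Together with \eqref{eq:num}, this shows that $|f_\mN|\le e^{C\delta/\eta}$, and that $f_\mN(z_0)=1+O(\delta)$ at any fixed $z_0$ with $\Im z_0>0$.

Next let $z$ be real. The formulas of Schur and Jacobi for minors give
\begin{equation}\label{eq:minors}
 f_\mN=\det\big(e^{-i\vartheta}t_+\big)_{\mN\setminus\mN_-}\ \text{ if }\mN\supset\mN_-,\qquad
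 f_\mN=\det\big(e^{i\vartheta}t_-\big)_{\mN_-\setminus\mN}\ \text{ if }\mN\subset\mN_-,
\end{equation}
where $\vartheta$ denotes the diagonal matrix of the relevant phases. Hence $|f_\mN|\le1$ on the real axis.

Take a closed triangle in $D$ with vertices $E_0\pm\ell$ and $E_0+i\ell$, and let $z_0=E_0+i\ell/2$. Define
\[
 k(z)=\frac{iC_1}{z-E_0+\ell}+\frac{iC_1}{z-E_0-\ell}.
\]
The real part of $k$ is nonnegative in the triangle. It vanishes on the base and is at least $C_1/2\eta$ on the other two sides. For $C_1$ large, $\tilde f=f_\mN e^{-\delta k}$ is therefore bounded and holomorphic in the triangle, with $|\tilde f|\le1$ on the boundary away from two corners. If $\omega$ denotes harmonic measure at $z_0$, then
\[
 \int|\tilde f-1|^2d\omega\le2\int(1-\Re\tilde f)\,d\omega=2\big(1-\Re\tilde f(z_0)\big)\le C\delta .
\]
On $I=[E_0-\ell/2,E_0+\ell/2]$, we have $d\omega\ge c\,dE$ and $e^{-\delta k}=1+O(\delta)$. The result follows.
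\end{proof}

\begin{proposition}\label{prop:jost}
(a) There are measurable functions $K(x,E)\in\mG_0$ and $F^+(E)\in\mG$ such that, in measure on $I$,
\begin{equation}\label{eq:jost}
 K(x,E)^{-1}U(x,0;E)\to F^+(E)\qquad\text{as }x\to+\infty .
\end{equation}
If the velocities at $E_0$ are distinct, one may take $K=\diag\big(\exp i\int_0^x(\xi_m+A_{mm})\big)$.

\noindent(b) For each $a$, there is a contractive holomorphic function $r_a(z)$ on the upper half of $D$ such that every solution of \eqref{eq:ode} that tends to $0$ at $+\infty$ satisfies $v_-(a)=r_a(z)v_+(a)$. Moreover, $r_a(\cdot+i0)\to0$ in $L^2(I)$ as $a\to+\infty$.
\end{proposition}
\begin{proof}
Let $a,b\to+\infty$, so that $\delta\to0$. Proposition \ref{prop:key} with $\mN=\emptyset$ shows that $|\det t_-|\to1$ in measure. Since \eqref{eq:slab} is unitary, $r$ and $Y$ tend to $0$ in measure. So does the distance from $U(b,a)$ to $\mG_0$.

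Give $\mG$ a right-invariant Riemannian metric that is also left-invariant under $\mG_0$. It is complete. The distance between the cosets $\mG_0U(b,0)$ and $\mG_0U(a,0)$ equals the distance from $U(b,a)$ to $\mG_0$. These cosets are thus Cauchy in measure, and they converge in measure. In the polar decomposition $U(x,0)=K|U(x,0)|$, we have $K\in\mG_0$, and $|U(x,0)|\in\mG$ is a continuous function of the coset. This proves \eqref{eq:jost}.

Suppose that the velocities are distinct, and order the modes by $\xi_m'(E_0)$. By \eqref{eq:minors}, all leading principal minors of $e^{-i\vartheta}t_+$ and all trailing principal minors of $e^{i\vartheta}t_-$ tend to $1$ in measure. A contraction whose leading principal minors all equal $1$ is the identity: its first row and column are those of the identity, and one continues by induction. By compactness of the set of contractions, $e^{\mp i\vartheta}t_\pm\to1$ in measure. Hence $e^{-i\vartheta}U(b,a)\to1$ in measure. With the stated $K$, this matrix is unitarily conjugate to $K(b)^{-1}U(b,0)\,(K(a)^{-1}U(a,0))^{-1}$. So $K^{-1}U(\cdot,0)$ is Cauchy in measure in $\mG$, which proves (a).

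For (b), use $v_-(a)=rv_+(a)+t_-v_-(b)$, and let $b\to\infty$ along a sequence such that $r$ converges locally uniformly to a function $r_a$. The boundary values of these uniformly bounded functions converge weakly in $L^2(I)$. Hence $\|r_a(\cdot+i0)\|_{L^2(I)}\le\sup_{b>a}\|r\|_{L^2(I)}$, which tends to $0$ as $a\to\infty$.
\end{proof}

\subsection{Convergence almost everywhere}

Let $X$ be an absolutely continuous path of matrices. For an interval $\sI$, denote its increment by $X_\sI$, and let $\mathbb X_\sI=\iint_{x'<x}dX(x')\otimes dX(x)$ be its second iterated integral over $\sI$. If $\sI'$ is adjacent to $\sI$ on the right, then
\begin{equation}\label{eq:chen}
 \mathbb X_{\sI\cup\sI'}=\mathbb X_\sI+\mathbb X_{\sI'}+X_\sI\otimes X_{\sI'}.
\end{equation}
We use Hilbert--Schmidt norms and fix the exponent $\nu=5/2$. We write $\var_\nu(X;\sI)=\sup(\sum_j|X_{\sI_j}|^\nu)^{1/\nu}$, where the supremum is over partitions of $\sI$, and similarly for $\mathbb X$. Two known results are needed.
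\begin{itemize}
\item The variation norm Carleson theorem \cite{OSTTW}. For $g\in L^2(\Rm)$, the $\nu$-variation of $x\mapsto\int_0^xe^{i\zeta s}g(s)\,ds$ has $L^2(d\zeta)$ norm at most $C\|g\|_{L^2}$.
\item Lyons' extension theorem \cite[Theorem 2.2.1]{Ly}. Let $\rho=\var_\nu(X;\sI)+\var_{\nu/2}(\mathbb X;\sI)^{1/2}$. The $j$-fold iterated integrals of $X$ over subintervals of $\sI$ are bounded by $(C\rho)^j$.
\end{itemize}

\begin{proposition}\label{prop:ae}
If $\int\fq^2\log(2+|x|)\,dx<\infty$, then $K$ can be chosen so that \eqref{eq:jost} holds for almost every $E\in I$. When the velocities are distinct, $K$ is the diagonal matrix of Proposition \ref{prop:jost}.
\end{proposition}
\begin{proof}
Group the modes into classes $\fb$ of equal velocity at $E_0$. Let $A^{\rm d}$ be the block diagonal part of $A$, and let $K'=i(\Xi+A^{\rm d})K$ with $K(0)=1$. For real $E$, the blocks of $A^{\rm d}$ are Hermitian, so $K\in\mG_0$. The matrix $W=K^{-1}U(\cdot,0)$ solves
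\[
 W'=X'W,\qquad X'=iK^{-1}(A-A^{\rm d})K .
\]
Since $E_0$ is regular, the wavenumbers of a class differ from one of them, $\xi_\fb(E)$, by constants. Write $K_\fb=e^{i\xi_\fb x}k_\fb$. Duhamel's formula, unitarity and the bound $\int_\sI\fq\le|\sI|^{1/2}$ give
\begin{equation}\label{eq:k}
 \big|\partial_E^j\big(k_\fb(x)k_\fb(x')^{-1}\big)\big|\le C_j\aver{x-x'}^{j/2}.
\end{equation}
The nonzero blocks of $X'$ are $ie^{i\zeta x}k_\fb^{-1}A_{\fb\fc}k_\fc$ with $\fb\ne\fc$ and $\zeta=\xi_\fc-\xi_\fb$. In Steps 1 and 2 we treat one block at a time. We use $\zeta$ in place of $E$ as the variable, which is allowed by \eqref{eq:gap}. Let $\chi(\zeta)$ be a smooth cutoff equal to $1$ for $E\in I$.

\smallskip
\emph{Step 1: a Plancherel bound.}
By cyclicity, $\tr X'(x)X'(x')^*$ is $e^{i\zeta(x-x')}$ times an amplitude in which $k_\fb$ and $k_\fc$ appear only as in \eqref{eq:k}. Four integrations by parts in $\zeta$ give, for any interval $\sI$,
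\begin{equation}\label{eq:planch}
 \|\chi X_\sI\|_{L^2(d\zeta)}^2\le C\iint_{\sI\times\sI}\frac{\fq(x)\fq(x')}{\aver{x-x'}^2}\,dx\,dx'\le C\int_\sI\fq^2 .
\end{equation}

\emph{Step 2: variation along a grid.}
Let $\sI=[x_0,x_0+\ell]$ with $\ell\ge1$ be cut into equal cells $\beta$ of length at least $\ell^{3/4}/2$. We claim that the $\nu$-variation of $X$ along the endpoints of the cells has $L^2(I)$ norm at most $C\|\fq\|_{L^2(\sI)}$.

Multiplying $X$ by $k_\fb(x_0)$ on the left and by $k_\fc(x_0)^{-1}$ on the right does not change this variation. After doing so, \eqref{eq:k} gives $\chi X_\beta=\int_\beta e^{i\zeta x}a(x,\zeta)\,dx$, where $a$ has compact support in $\zeta$ and $|\partial_\zeta^ja|\le C_j\ell^{j/2}\fq(x)$. Write $\chi X_\beta=\int e^{i\zeta s}g_\beta(s)\,ds$. By \eqref{eq:planch}, $\|g_\beta\|_{L^2}\le C\|\fq\|_{L^2(\beta)}$. Integration by parts gives
\[
 |g_\beta(s)|\le C\int_\beta\frac{\ell^4\,\fq(x)}{|s-x|^8}\,dx .
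\]
By Young's inequality, the part of $g_\beta$ outside the tripled cell $3\beta$ has norm at most $C\ell^{-1}\|\fq\|_{L^2(\beta)}$. These parts contribute at most $C\|\fq\|_{L^2(\sI)}$ in total.

Now keep every third cell. The functions $g_\beta1_{3\beta}$ then have disjoint, ordered supports, and their sum $g$ has norm at most $C\|\fq\|_{L^2(\sI)}$. The partial sums of their Fourier transforms are partial Fourier integrals of $g$. The variation norm Carleson theorem, applied to each of the three families of cells, proves the claim.

\smallskip
\emph{Step 3: variation at all scales.}
Let $n=2^{k+1}$, $\sI_k=[2^{n/2},2^n]$ and $\delta_k=\int_{\sI_k}\fq^2$. In Steps 3 and 4, we replace $X'$ and $\fq$ by zero outside $\sI_k$ and work on $[0,2^n]$. The previous two steps remain valid.

Set $n_0=n$ and $n_{j+1}=\lfloor3n_j/4\rfloor$. This sequence reaches $0$ at an index $j_*=O(\log n)$. Let $\pi_j$ round down to a multiple of $2^{n_j}$. Then
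\[
 X=X\circ\pi_0+\sum_{j<j_*}(X\circ\pi_{j+1}-X\circ\pi_j)+(X-X\circ\pi_{j_*}).
\]
The $j$th term of the sum vanishes at the multiples of $2^{n_j}$. Its $\nu$-variation is therefore at most a constant times the $\ell^2$ sum, over the dyadic intervals of length $2^{n_j}$, of the grid variations in Step 2. Its $L^2(I)$ norm is thus at most $C\delta_k^{1/2}$. The first term obeys the same bound by \eqref{eq:planch}. So does the last, since the variation over a unit interval is at most $C\int\fq$. Hence
\begin{equation}\label{eq:var}
 \|\var_\nu(X;\sI_k)\|_{L^2(I)}\le C\delta_k^{1/2}\log n .
\end{equation}

\emph{Step 4: the iterated integral.}
For $\sI\subset[0,2^n]$, let $\Omega(\sI)=\int_\sI\fq^2+\sum_\beta|X_\beta|^2$, where the sum is over dyadic intervals $\beta\subset\sI$ of length at least $1$. The function $\Omega$ is superadditive. By \eqref{eq:planch}, $\int_I\Omega([0,2^n])\,dE\le Cn\delta_k$. If $|\sI|\le1$, then $|\mathbb X_\sI|\le C\int_\sI\fq^2$. By \eqref{eq:chen} and induction, $|\mathbb X_\sI|\le C\Omega(\sI)$ for dyadic $\sI$.

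A general interval $\sI$ is a union of $O(n)$ consecutive intervals of these two types. In a partition of $\sI$ into $N\ge2$ intervals, there are two neighbors whose union has $\nu$-variation at most $(2/(N-1))^{1/\nu}\var_\nu(X;\sI)$. Merge them using \eqref{eq:chen}, and repeat. Since $\sum_{N\le Cn}N^{-2/\nu}\le Cn^{1/5}$, we obtain
\[
 |\mathbb X_\sI|\le C\Omega(\sI)+Cn^{1/5}\var_\nu(X;\sI)^2 .
\]
The power $\nu/2$ of each term on the right is superadditive, so the same bound holds for $\var_{\nu/2}(\mathbb X;\sI)$. Let $\rho_k$ be the quantity $\rho$ on $\sI_k$. With \eqref{eq:var}, we find
\[
 \int_I\rho_k^2\,dE\le C\big(n+n^{1/5}\log^2n\big)\delta_k\le C2^k\delta_k .
\]

\emph{Step 5: conclusion.}
By assumption, $\sum_k2^k\delta_k<\infty$, and hence also $\sum_k\delta_k^{1/2}<\infty$. For almost every $E\in I$, we therefore have $\sum_k\rho_k^2<\infty$ and, by \eqref{eq:planch}, $\sum_k|X_{\sI_k}|<\infty$. Let $x_k$ be the left endpoint of $\sI_k$. For large $k$, Lyons' theorem and the Picard series give
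\[
 W(x)W(x_k)^{-1}=1+X_{[x_k,x]}+O(\rho_k^2),\qquad x\in\sI_k .
\]
Thus $W(x_k)$ converges, and $W(x)W(x_k)^{-1}=1+O(\rho_k)$ on $\sI_k$. So $W(x)$ converges in $\mG$.
\end{proof}

\section{Generalized eigenfunctions}\label{sec:eig}

We now prove Theorem \ref{thm:B}. Countably many of the intervals $I$ of section \ref{sec:ode} cover the regular energies, so it suffices to work on one of them.

Write $Q=Q^{\rm c}+Q^{\rm t}$ with $Q^{\rm t}=Q1_{|x|>x_*}$, where $x_*$ is so large that sections \ref{sec:red} and \ref{sec:ode} apply to $H^{\rm t}=H_0+Q^{\rm t}$. From now on, $\mC(z)$ refers to $H^{\rm t}$. Let $K$ and $F^\pm$ be given by Proposition \ref{prop:jost} at $\pm\infty$, or by Proposition \ref{prop:ae} in case (iv). If $H_0$ is non-degenerate, Proposition \ref{prop:red}(d) shows that the phases of $K$ differ from \eqref{eq:theta} by quantities that converge as $x\to\pm\infty$. We absorb their limits into $F^\pm$ and take $K=\diag(e^{i\theta_m})$.

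By \eqref{eq:La}, the operators $L^\pm=(1+L_{\pm\infty}Q^{\rm t})^{-1}L_{\pm\infty}$ are right inverses of $H^{\rm t}-z$. They are holomorphic in $z$ and map compactly supported functions into $\mX_{\pm\infty}$. Suppose that $\psi\in\mX_0$ solves $(H-z)\psi=g$ with $g$ compactly supported. Then
\begin{equation}\label{eq:psipm}
 \psi^\pm:=\psi-L^\pm(g-Q^{\rm c}\psi)\in\mC(z),\qquad\psi-\psi^\pm=O(e^{-\kappa|x|})\ \text{ as }x\to\pm\infty .
\end{equation}
Let $v^\pm$ be the corresponding solutions of \eqref{eq:ode}. For $z=E$ real, define the amplitudes of $\psi$ by $\alpha^\pm=F^\pm v^\pm(0)$.

If $\psi$ depends measurably on $E$, then $K^{-1}v^\pm\to\alpha^\pm$ in measure, and almost everywhere in case (iv). By Proposition \ref{prop:red}(c), $\psi$ then has the asymptotics \eqref{eq:asym}. Since $\psi^\pm$ grows at most like $e^{C\sqrt{|x|}}$, so does $\psi$, and the exponentially small terms in \eqref{eq:psipm} do not contribute to the currents. Proposition \ref{prop:red}(b) and $F^\pm\in\mG$ give $\mJ^\pm(\psi,\tilde\psi)=(\sJ\alpha^\pm,\tilde\alpha^\pm)$. Thus \eqref{eq:green} becomes
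\begin{equation}\label{eq:flux}
 (\alpha^\out,\tilde\alpha^\out)-(\alpha^\inc,\tilde\alpha^\inc)=i(g,\tilde\psi)-i(\psi,\tilde g).
\end{equation}

\begin{lemma}\label{lem:basis}
For almost every $E\in I$, the maps $\psi\mapsto\alpha^\inc$ and $\psi\mapsto\alpha^\out$ are bijections from the space of solutions of $H\psi=E\psi$ in $\mX_0$ onto $\Cm^M$, and $|\alpha^\inc|=|\alpha^\out|$.
\end{lemma}
\begin{proof}
We discard the countably many eigenvalues of $H$. The equality of norms is \eqref{eq:flux}. If either vector vanishes, then $\psi^\pm=0$. So $\psi$ decays exponentially at both ends, and hence $\psi=0$.

It remains to find $M$ independent solutions. For $\psi^+\in\mC(E)$ and $f\in L^2((-x_*,x_*);\mK)$, the function $\psi=\psi^+-L^+f$ solves $H\psi=E\psi$ exactly when
\[
 f+Q^{\rm c}L^+f-Q^{\rm c}\psi^+=0 .
\]
The operator $Q^{\rm c}L^+$ is compact by \eqref{eq:interior}. The left side is thus a Fredholm operator of index $M$ acting on the pair $(\psi^+,f)$. Its kernel has dimension at least $M$, and on this kernel $\psi$ determines $f=Q^{\rm c}\psi$ and $\psi^+$.
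\end{proof}

\begin{lemma}\label{lem:out}
Let $g\in\mH$ have compact support. For almost every $E\in I$, the function $R(E+i0)g$ has $\alpha^\inc=0$, and $R(E-i0)g$ has $\alpha^\out=0$.
\end{lemma}
\begin{proof}
Let $z=E+i\eta$ and $\psi=R(z)g$. The function $\psi^+$ is square integrable near $+\infty$, so $v^+\to0$ there by \eqref{eq:lower}. By Proposition \ref{prop:jost}(b), $v^+_-(a)=r_a(z)v_+^+(a)$. For almost every $E$, Lemma \ref{lem:stat} and \eqref{eq:interior} show that $\psi$ converges in $\mX_0$ as $\eta\downarrow0$. Hence, for almost every $E$ and all integers $a$,
\[
 v^+_-(a)=r_a(E+i0)\,v_+^+(a).
\]
Let $a\to\infty$. In measure, $r_a\to0$ and $|v^+_\pm(a)|\to|\alpha^+_\pm|$, because $K\in\mG_0$. Therefore $\alpha^+_-=0$. The other three assertions follow by the reflections mentioned in section \ref{sec:ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\psi_m^Q$ and $\psi_m^\out$ be the solutions with $\alpha^\inc=e_m$ and $\alpha^\out=e_m$, respectively. They depend measurably on $E$, since they are the unique solutions of linear problems with measurable data. Statements (i) and (iv) follow from the discussion after \eqref{eq:psipm}. By Lemma \ref{lem:basis}, the matrix $\tilde S$ with columns $\alpha^\out(\psi_m^Q)$ is unitary, and $\psi_m^Q=\sum_n\tilde S_{nm}\psi_n^\out$.

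Let $g$ have compact support, and apply \eqref{eq:flux} to $\psi=R(E-i0)g$ and $\tilde\psi=\psi_m^Q$. By Lemma \ref{lem:out}, the $m$th incoming amplitude of $\psi$ is $-i(g,\psi_m^Q)$. Lemma \ref{lem:stat} then gives, almost everywhere,
\begin{equation}\label{eq:pars}
 2\pi\|P^-(E)g(E)\|^2=\sum_{J_m<0}|(g,\psi_m^Q)|^2,\qquad
 2\pi\|(1-P^-(E))g(E)\|^2=\sum_{J_m>0}|(g,\psi_m^Q)|^2 .
\end{equation}
Let $g$ run through a countable vector space over $\mathbb Q[i]$ of compactly supported functions that is dense in each $L^2((-N,N);\mK)$. For almost every $E$, the fibers $g(E)$ are dense in $\fh(E)$. By \eqref{eq:pars}, the map
\[
 g(E)\mapsto(2\pi)^{-1/2}\big((g,\psi_m^Q)\big)_m
\]
extends to an isometry $W_\inc(E):\fh(E)\to\Cm^M$. It is onto because the $\psi_m^Q$ are linearly independent. This proves (iii).

By \eqref{eq:pars}, $W_\inc$ maps $\Ker P^-(E)\oplus\Ran P^-(E)$ onto $\Cm^{n_+}\oplus\Cm^{n_-}$, summand by summand. The same argument with $R(E+i0)g$ and $\psi_m^\out$ gives a unitary map $W_\out$ that does the same for $\Ran P^+(E)\oplus\Ker P^+(E)$. The relation between the two bases gives $\tilde S=W_\out W_\inc^{-1}$, which is (ii).
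\end{proof}

\begin{remark}\label{rem:L1}\rm
If $q\in L^1$, the coefficient $A_0$ in \eqref{eq:ueq} is integrable. Since $B\to1$ at infinity, \eqref{eq:jost} then holds for every $E\in I$ with $K=e^{i\Xi x}$, whether or not $H_0$ is degenerate.
\end{remark}

\section{Optimality for Dirac operators with domain walls}\label{sec:Dirac}

We now prove Theorem \ref{thm:C}.

\subsection{Decomposition into channels}

For $\mathfrak m(y)=y$, we have $\hat H_0(\xi)^2=\xi^2+\Lambda^2+\sigma_3$, which gives Hypothesis \ref{hyp} with $p=1$. The general case is a bounded perturbation of this one. As recalled in \cite[\S6]{CB}, $\fa^*\fa$ has simple eigenvalues $0,\mu_1^2,\mu_2^2,\dots$, and $\fa^*$ is injective. Expanding in the eigenfunctions of $\fa\fa^*$ and $\fa^*\fa$ gives
\begin{equation}\label{eq:channels}
 H_0+V(x)\cong(-D_x+V)\oplus\bigoplus_{n\ge1}\mathsf h_n,\qquad\mathsf h_n=\sigma_3D_x+\mu_n\sigma_1+V,
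\end{equation}
where $\sigma_j$ are the Pauli matrices. The velocities at energy $E$ are $-1$ and $\pm(E^2-\mu_n^2)^{1/2}/E$ for $\mu_n<|E|$. They are distinct, so $H_0$ is non-degenerate.

Fix $\mu=\mu_n$ and $E>\mu$, and set $\xi=(E^2-\mu^2)^{1/2}$, $\mathsf c=E/\xi$ and $\mathsf s=\mu/\xi$. The normalized modes are $\phi_\pm=(2\xi)^{-1/2}(\sqrt{E\pm\xi},\sqrt{E\mp\xi})^t$. The solutions of $\mathsf h_n\psi=E\psi$ are spanned by those of the form $\psi=u\phi_++\bar u\phi_-$. For these, the equation reads
\begin{equation}\label{eq:prufer}
 u'=i(\xi-\mathsf cV)u-i\mathsf sV\bar u,\qquad\text{so that}\qquad\beta'=\xi-\mathsf cV-\mathsf sV\cos2\beta,
\end{equation}
where $\beta$ is a continuous argument of $u$. The phase \eqref{eq:theta} of $\phi_+$ is $\theta=\xi x-\mathsf c\int_0^xV$.

\subsection{Loss of the unprotected channels}

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
Let $a_k=w(k+1)$. These numbers decrease to $0$, and $\Sigma_N=\sum_{k<N}a_k^2\to\infty$. Let $\omega_k=\pm1$ be independent fair signs, and let $V$ be even with $V=a_k\omega_k$ on $(k,k+1)$ for $k\ge0$.

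Fix $n$, an initial value $u(0)\ne0$, and $E>\mu_n$ with $\xi\notin\frac\pi2\mathbb Z$. By \eqref{eq:prufer}, $u(k+1)=a\,u(k)+b\,\overline{u(k)}$, where $a$ and $b$ are analytic functions of $t=a_k\omega_k$. They satisfy $|a|^2-|b|^2=1$ and $b=-it\,\mathsf s\,\xi^{-1}\sin\xi+O(t^2)$. With $\beta_k=\beta(k)$ and $\gamma=\mathsf s^2\sin^2\xi/2\xi^2>0$, we obtain
\[
 \log\frac{|u(k+1)|}{|u(k)|}=\gamma a_k^2+\Re\big(c_1a_k\omega_ke^{-2i\beta_k}+c_2a_k^2e^{-2i\beta_k}+c_3a_k^2e^{-4i\beta_k}\big)+O(a_k^3),
\]
for constants $c_j$. The terms containing $\omega_k$ are martingale differences of size $O(a_k)$. Their sum over $k<N$ is almost surely $o(\Sigma_N)$, by the strong law for martingales. Since $\beta_{k+1}=\beta_k+\xi+O(a_k)$, we have for $j=2,4$
\[
 (e^{-ij\xi}-1)e^{-ij\beta_k}=e^{-ij\beta_{k+1}}-e^{-ij\beta_k}+O(a_k).
\]
Summation by parts bounds the sums of the other two oscillating terms by $C(1+\sum_{k<N}a_k^3)=o(\Sigma_N)$. Hence $|u(N)|\to\infty$ almost surely. Energies $E<-\mu_n$ reduce to this case by conjugation with $\sigma_2$, which changes $(E,V)$ into $(-E,-V)$.

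Let $\mathsf h_n^+$ be the operator $\mathsf h_n$ on $(0,\infty)$ with boundary condition $\psi_1(0)=\psi_2(0)$. Let $\psi(x;E)$ be the solution with $\psi(0)=(1,1)^t$, and let $\varrho$ be the associated spectral measure. By Fubini's theorem, there is a choice of signs such that $\int_N^{N+1}|\psi|^2dx\to\infty$ for all $n$ and almost every $|E|>\mu_n$. On the other hand, for a bounded interval $I$,
\[
 \int_I\int_N^{N+1}|\psi(x;E)|^2dx\,d\varrho(E)=\|1_{(N,N+1)}1_I(\mathsf h_n^+)\|_2^2\le C
\]
uniformly in $N$, because $1_I(\mathsf h_n^+)$ is bounded from $L^2$ to $H^1$. By Fatou's lemma, $\varrho$ has no absolutely continuous part in $|E|>\mu_n$. The spectrum in $(-\mu_n,\mu_n)$ is discrete since $V\to0$.

As $V$ is even, the operator on the negative half-line is unitarily equivalent to $\mathsf h_n^+$. The resolvent of $\mathsf h_n$ differs from that of the direct sum of the two half-line operators by an operator of finite rank. So $\mathsf h_n$ has no absolutely continuous spectrum. In \eqref{eq:channels}, there only remains $-D_x+V$, which is unitarily equivalent to $-D_x$.
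\end{proof}

\subsection{Sharpness of the logarithmic weight}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
We work with $\mathsf h_1$. Since $V\in L^2$, its solutions at $E>\mu_1$ grow at most like $e^{C\sqrt{|x|}}$, so they lie in the span of the $\psi_m^Q$. If \eqref{eq:asym} holds at $E$ for all $m$, then $e^{-i\theta}u$ converges as $x\to+\infty$ for every solution of \eqref{eq:prufer}. The transfer matrix has determinant $1$, so the limit is nonzero unless $u=0$. The function
\[
 \beta-\theta=\beta(0)-\mathsf s\int_0^xV\cos2\beta\,dx'
\]
then converges. We construct $V$ so that this integral diverges for almost every $\xi>0$.

Fix $\xi_0>0$, and let $\xi,\zeta\in[\xi_0,3\xi_0/2]$ with $|\xi-\zeta|\ge\tau$, where $\tau$ is small. Constants may depend on $\xi_0$. Suppose that $V=\epsilon\cos2\zeta x$ on an interval $\sI$, and set $\gamma_\pm=2\beta\pm2\zeta x$. Then $V\cos2\beta=\frac\epsilon2(\cos\gamma_++\cos\gamma_-)$, and \eqref{eq:prufer} gives
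\[
 \cos\gamma_\pm=\frac{(\sin\gamma_\pm)'}{2(\xi\pm\zeta)}+\frac{\epsilon}{\xi\pm\zeta}\,\cos(2\zeta x)\,(\mathsf c+\mathsf s\cos2\beta)\cos\gamma_\pm .
\]
The product $\cos(2\zeta x)(\mathsf c+\mathsf s\cos2\beta)\cos\gamma_\pm$ equals $\mathsf s/4$ plus a linear combination of the cosines of
\[
 2\beta,\qquad2\beta\pm4\zeta x,\qquad4\beta,\qquad4\zeta x,\qquad2\gamma_\pm .
\]
The derivative of each of these phases is a constant of modulus at least $\tau$ plus $O(\epsilon)$. Each cosine therefore has integral $O((1+\epsilon|\sI|)/\tau)$ over $\sI$. Hence
\begin{equation}\label{eq:avg}
 \int_\sI V\cos2\beta\,dx=\frac{\mathsf s\,\epsilon^2|\sI|}8\Big(\frac1{\xi+\zeta}+\frac1{\xi-\zeta}\Big)+O\Big(\frac\epsilon\tau+\frac{\epsilon^2(1+\epsilon|\sI|)}{\tau^2}\Big).
\end{equation}

For a large integer $N$, take $\epsilon=N^{-4}$ and $\tau=N^{-3/2}$. Place $N$ consecutive intervals of length $N^7/\log N$ inside $[N^8,2N^8]$. On the $j$th interval, let $V=\epsilon\cos2\zeta_jx$ with $\zeta_j=\xi_0(1+j/2N)$. The error in \eqref{eq:avg} is then $O(N^{-2})$.

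Outside a set of measure $O(N^{-1/2})$, a point $\xi\in[\xi_0,3\xi_0/2]$ is at distance at least $\tau$ from all $\zeta_j$, and the number $j_*$ of indices with $\zeta_j<\xi$ is at least $\sqrt N$. For such $\xi$, the integral of $V\cos2\beta$ over the first $j_*$ intervals is at least
\[
 \frac{\mathsf s}{8N\log N}\cdot\frac{2N}{\xi_0}\sum_{j=1}^{j_*}\frac1j-\frac CN\ \ge\ \frac{\mathsf s}{8\xi_0}-\frac CN .
\]
This block of the potential contributes at most $\lambda(2N^8)/\log N$ to $\int V^2\lambda$, and this bound tends to $0$ as $N\to\infty$.

Choose $N_{k+1}\ge2N_k$ such that $\sum_k\lambda(2N_k^8)/\log N_k<\infty$. Let $V$ be the sum of the corresponding blocks, where $\xi_0$ depends on $k$ and takes each integer power of $3/2$ infinitely often. Then $V$ is bounded and $\int V^2\lambda<\infty$. By the Borel--Cantelli lemma, for almost every $\xi>0$ the lower bound above holds in infinitely many blocks with the same $\xi_0$. So $\int_0^xV\cos2\beta\,dx'$ does not converge.
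\end{proof}

\end{document}
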